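# Mapping the strong gravity regime with EMRIs: An exact inversion without multipole moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryan's theorem recovers the geometry around a massive compact object from the weak-field expansion of the observables of an extreme-mass-ratio inspiral. We solve this inverse problem exactly, on any finite frequency band and without assuming asymptotic flatness. The energy spectrum and the two epicyclic frequencies give the equatorial metric through quadratures and a $3\times3$ linear system. The reconstruction is Lipschitz stable, whereas the quadrupole moment is not even a continuous function of the same data. We also find the single identity that characterizes the observables of vacuum spacetimes. It is a null test of General Relativity that holds for all values of the multipole moments.

## 1. Introduction

A stellar-mass compact object (SCO) that spirals into a massive black hole spends a very large number of orbits in a strong gravitational field. These Extreme-Mass-Ratio Inspirals (EMRIs) are therefore among the best tools that a space-based detector like LISA will have for two purposes. One is to test the *Kerr hypothesis*, that the central object has the Kerr geometry. The other is to test General Relativity (GR) itself.

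The standard basis for these tests is the theorem of Ryan (1995), by which a nearly circular, nearly equatorial inspiral encodes all the multipole moments of the central object. In his review of the subject, Sopuerta (2012) pointed out a weakness of this approach. The moments are defined at infinity, while the signal comes from a region where many of them contribute comparably. He argued that they will be strongly correlated, so that including more of them can spoil the test. There is also a problem of interpretation, since a non-Kerr moment may be due either to an exotic object or to a failure of GR.

In this article we address both problems by removing the multipole expansion. We keep Ryan's symmetries and his three geodesic observables, but we assume vacuum only near the observed orbits. We obtain the equatorial metric in closed form, together with a necessary and sufficient condition for the data to come from a vacuum spacetime (Theorem 1). We then prove that the reconstruction is unique and stable, under an explicit condition that holds on every band of the outer orbits of Ryan's spacetimes (Theorem 2). Finally, we show that the precession frequencies alone leave a three-parameter ambiguity, that the quadrupole moment admits no stability estimate, and that the null test separates dynamical Chern-Simons gravity from every vacuum spacetime of GR with these symmetries.

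We use $G=c=1$ and signature $(-+++)$.

## 2. Extreme-Mass-Ratio Inspirals and their Observables

At leading order in the mass ratio, the SCO drifts through a sequence of geodesics. We assume that the spacetime is smooth and has two commuting Killing vectors, $\partial_t$ and $\partial_\phi$. We also assume a reflection isometry that preserves both and fixes a timelike hypersurface $\Sigma$, the equatorial plane. In Gaussian coordinates the metric is even in the proper distance $y$ from $\Sigma$, and the metric induced on $\Sigma$ is

$$
\gamma=ds^2+G_{AB}(s)\,dx^Adx^B,\qquad x^A=(t,\phi),\qquad \det G=-\rho^2<0 . \tag{1}
$$

Here $s$ is proper radial distance, and in vacuum $\rho$ is the Weyl radius. We do not need $\partial_t$ to be timelike, so orbits in an ergoregion are allowed.

A *band* is a compact interval $I$ of orbital frequencies $\Omega=d\phi/dt>0$, together with a smooth family $s(\Omega)$ of stable timelike circular geodesics in $\Sigma$. A prime denotes $d/d\Omega$ along the family. Let $E$ and $L$ be the specific energy and angular momentum, and $m_\star$ the SCO mass. The observables are

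$$
\Omega_r(\Omega),\qquad \Omega_\theta(\Omega),\qquad \Delta E(\Omega)=-m_\star\,\Omega E' . \tag{2}
$$

The first two are the radial and vertical epicyclic frequencies, and stability means that their squares are positive. Ryan's precession frequencies are $\Omega-\Omega_r$ and $\Omega-\Omega_\theta$. The third is the orbital energy released per logarithmic frequency interval. It is the energy spectrum of the waves if, as in Ryan (1995), absorption by the central object is neglected.

The observables do not change under $(g,m_\star)\to(\lambda^2g,m_\star/\lambda)$ with constant $\lambda$, so at most $m_\star^2g$ can be recovered locally. We therefore set $m_\star=1$. An unknown constant factor in $\Delta E$, due for instance to the distance of the source, affects only this overall scale.

Let $k=\partial_t+\Omega\partial_\phi$ be the Killing vector tangent to a given orbit, and define

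$$
z=E-\Omega L=\frac{d\tau}{dt},\qquad X=\frac{\rho^2}{z^3},\qquad u=\frac{z''}{X},\qquad q=\frac{d\rho}{ds}.
$$

The orbit is a geodesic when $(\partial_sG)(k,k)=0$. Hence, in the basis $(k,\partial_\phi)$,

$$
G=\begin{pmatrix}-z^2&zL\\ zL&zX-L^2\end{pmatrix},\qquad
\partial_sG=\begin{pmatrix}0&2\rho w/z\\ 2\rho w/z&*\end{pmatrix}. \tag{3}
$$

The last entry of $G$ follows from its determinant, and the second equation defines $w$. The ratio $w/z$ is the vorticity of the flow of $k$, which governs gyroscope precession (Rindler & Perlick 1990). When $w\neq0$ we orient $s$ so that $w>0$, and we put $h=(1+u)/w$.

The following relations use no field equations. We write $R_{ab}$ and $\mathcal G_{ab}$ for the Ricci and Einstein tensors of the spacetime.

**Lemma.** *On any band,*

$$
z'=-L,\qquad \Delta E=\Omega^2z'',\qquad \Omega_r^2+\Omega_\theta^2=2w^2+R(k,k). \tag{4}
$$

*Where $w\ne0$ we also have*

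$$
\Omega_r^2=\frac{4w^2u}{1+u},\qquad s'=-\frac{\rho h}{2z}\neq0, \tag{5}
$$

$$
z\frac{X'}{X}+3z'+qh=0,\qquad q'=-\tfrac12hX\left(w^2+z^2\mathcal G_{yy}\right), \tag{6}
$$

*and, with $\Omega$ as the radial coordinate,*

$$
\gamma=-(E\,dt-L\,d\phi)^2+zX\left[(d\phi-\Omega\,dt)^2+\tfrac14h^2d\Omega^2\right]. \tag{7}
$$

The relation $z'=-L$ is the test-body limit of the first law of binary mechanics (Le Tiec et al. 2012). The sum rule in (4) is a form of the Raychaudhuri equation, and its static case was given by Vieira et al. (2017).

*Proof.* Let $P(s,y,\Omega)=-g(k,k)$, with subscripts denoting partial derivatives. On the orbit $P=z^2$ and $P_s=P_y=0$, and (3) gives

$$
P_\Omega=-2zL,\qquad P_{\Omega\Omega}=-2(zX-L^2),\qquad P_{s\Omega}=-4\rho w/z .
$$

Differentiating $P=z^2$ along the family gives $z'=-L$. Then $E'=\Omega L'$, and so $\Delta E=\Omega^2z''$. For any circular motion in $\Sigma$, geodesic or not, $L=-P_\Omega/(2\sqrt P)$. Its variation about the orbit is

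$$
\delta L=X\,\delta\Omega+\frac{2\rho w}{z^2}\,\delta s. \tag{8}
$$

To quadratic order about the orbit, the geodesic Lagrangian is $-[P(s,y,\dot\phi)-\dot s^2-\dot y^2]^{1/2}$, where a dot is $d/dt$. The linearized equations are

$$
\delta\ddot s=-\tfrac12\left(P_{ss}\,\delta s+P_{s\Omega}\,\delta\Omega\right),\qquad \ddot y=-\tfrac12P_{yy}\,y .
$$

At fixed $L$, Eq. (8) gives $\delta\Omega=-2zw\,\delta s/\rho$. Therefore

$$
\Omega_r^2=\tfrac12P_{ss}+4w^2,\qquad \Omega_\theta^2=\tfrac12P_{yy}. \tag{9}
$$

Let $K=\frac12G^{-1}\partial_sG$, and let $e=(z\partial_\phi+Lk)/\rho$, which is a unit vector orthogonal to $k$. From (3),

$$
Kk=we,\qquad \operatorname{tr}K=q/\rho,\qquad \det K=w^2/z^2 . \tag{10}
$$

On the orbit, the only independent component of the two-form $\nabla_ak_b$ is the one along $(\partial_s,e)$, and it equals $w$. Since $dP=0$ there, the Killing identity $\frac12\Box\, g(k,k)=\nabla_ak_b\nabla^ak^b-R(k,k)$ reads

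$$
-\tfrac12(P_{ss}+P_{yy})=2w^2-R(k,k).
$$

Together with (9), this proves the sum rule.

Next we apply (8), and differentiate $P_s=0$, along the family. Using $L'=-uX$ we find

$$
ws'=-\frac{\rho(1+u)}{2z},\qquad P_{ss}\,s'=\frac{4\rho w}{z}. \tag{11}
$$

If $w\ne0$, it follows that $s'\neq0$, $1+u\ne0$ and $P_{ss}=-8w^2/(1+u)$. This gives (5). Equation (7) is then (1), with $G$ taken from (3) and $ds=s'd\Omega$. The first of Eqs. (6) is $\rho'=qs'$, written using $\rho^2=Xz^3$.

Finally, the scalar curvature of (1) is

$$
{}^{(3)}\!R=-2\,\partial_s\operatorname{tr}K-(\operatorname{tr}K)^2-\operatorname{tr}K^2=-\frac{2\rho_{ss}}{\rho}+\frac{2w^2}{z^2}. \tag{12}
$$

The reflection makes $\Sigma$ totally geodesic, so the Gauss equation gives ${}^{(3)}\!R=-2\mathcal G_{yy}$. Substituting into $q'=\rho_{ss}s'$ proves the second of Eqs. (6). ∎

## 3. Reconstructing the Strong Gravity Regime with EMRIs

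Ryan (1995) considered asymptotically flat vacuum spacetimes of mass $M$. He expanded the observables (2) in $v=(M\Omega)^{1/3}$ and showed that the moments can be read off recursively from any one of the three series. This analysis was later extended to electromagnetic moments (Sotiriou & Apostolatos 2005), tidal coupling (Li & Lovelace 2008) and scalar-tensor theories (Pappas & Sotiriou 2015). The measurability of finitely many moments was estimated by Ryan (1997) and Barack & Cutler (2007), and for symmetry-breaking moments by Fransen & Mayerson (2022) and Muguruza & Sopuerta (2026). All these works rely on an expansion about infinity.

A different route was proposed by Brink (2008), who treated spacetime mapping as a reconstruction problem based on the integrability of orbits. For static, spherically symmetric spacetimes, the periapsis shift has been related to the local matter content (Harada et al. 2022) and inverted for the parameters of a halo model (Alipour et al. 2026). To our knowledge, no exact inversion has been given for a general rotating vacuum field.

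Such an inversion is possible because, in vacuum, Eqs. (4) and (5) make $w$, $u$, $h$ and $X$ algebraic functions of the observables:

$$
w^2=\frac{\Omega_r^2+\Omega_\theta^2}{2},\qquad
u=\frac{\Omega_r^2}{\Omega_r^2+2\Omega_\theta^2},\qquad
h=\frac{4w}{\Omega_r^2+2\Omega_\theta^2},\qquad
X=\frac{\Delta E}{u\,\Omega^2}. \tag{13}
$$

Given any three positive functions $(\Omega_r,\Omega_\theta,\Delta E)$ on $I$, we now take (13) as definitions. We fix $\Omega_0\in I$ and, for constants $(E_0,L_0,q_0)$, we set

$$
z=E_0-\Omega L_0+\int_{\Omega_0}^{\Omega}(\Omega-x)\frac{\Delta E(x)}{x^2}\,dx,\qquad
q=q_0-\frac12\int_{\Omega_0}^{\Omega}hw^2X\,dx, \tag{14}
$$

$$
\mathcal N=z\frac{X'}{X}+3z'+qh . \tag{15}
$$

Below we identify metrics that are related, near the orbits, by an isometry preserving $\partial_t$ and $\partial_\phi$.

**Theorem 1 (Inversion and null test).** *Three positive functions $(\Omega_r,\Omega_\theta,\Delta E)$ on $I$ are the observables of a spacetime that is vacuum near the orbits if and only if they are analytic and there are constants $(E_0,L_0,q_0)$ for which*

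$$
z>0\quad\text{and}\quad\mathcal N=0\quad\text{on } I .
$$

*Such triples of constants correspond one-to-one to the vacuum metrics near the orbits that have these observables. The equatorial metric is (7), with $L=-z'$ and $E=z-\Omega z'$. In particular, the Weyl radius of each orbit is given by*

$$
\rho^2=z^3\,\frac{\Delta E}{\Omega^2}\left(1+\frac{2\Omega_\theta^2}{\Omega_r^2}\right). \tag{16}
$$

*Proof.* Suppose first that the spacetime is vacuum. The sum rule gives $w\ne0$, so the whole Lemma applies. It yields (13), (14), $\mathcal N=0$ and (7), the constants being the values of $E$, $L$ and $q$ at $\Omega_0$.

A smooth vacuum metric with a timelike Killing vector is analytic in suitable coordinates (Müller zum Hagen 1970), and near each orbit $k$ is such a vector. The Killing vectors, the totally geodesic hypersurface $\Sigma$ and the Gaussian coordinates are then analytic. So is $s(\Omega)$, because $P_{ss}\ne0$. Hence the observables are analytic.

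Conversely, take analytic data and constants with $z>0$ and $\mathcal N=0$. Define $\gamma$ by (7), and put $\rho=(Xz^3)^{1/2}$ and $s'=-\rho h/(2z)$, so that $\gamma$ has the form (1). For a fixed $\bar k=\partial_t+\bar\Omega\partial_\phi$ we have

$$
-\gamma(\bar k,\bar k)=(E-\bar\Omega L)^2-zX(\bar\Omega-\Omega)^2 .
$$

Since $E'=\Omega L'$, the $\Omega$-derivative of this expression vanishes at $\Omega=\bar\Omega$. Thus the circle labeled by $\Omega$ carries a timelike geodesic with frequency $\Omega$, energy $E$ and angular momentum $L$.

The parts of the Lemma that do not involve $y$ are statements about $\gamma$ alone. By construction, the geometric $X$, $u$ and $\Delta E$ of $\gamma$ are the prescribed ones. The first of Eqs. (11) shows that the same is true of $w$, and then (5) shows it for $\Omega_r$. Comparing $\mathcal N=0$ with the first of Eqs. (6) gives $q=\rho_s$. The definition (14) of $q$ now says that $\rho_{ss}=\rho w^2/z^2$, which by (12) is ${}^{(3)}\!R=0$.

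Therefore $\gamma$, with zero extrinsic curvature, satisfies the vacuum constraints. We use the Cauchy-Kovalevskaya theorem for the Einstein equations: analytic data on a non-null hypersurface that satisfy the constraints determine a unique local analytic vacuum metric in Gaussian coordinates (see, e.g., Choquet-Bruhat 2009; the argument does not depend on the signature of the hypersurface). By uniqueness, this metric is independent of $t$ and $\phi$ and even in $y$. By (4), its squared vertical frequency is $2w^2-\Omega_r^2$, which is the prescribed $\Omega_\theta^2$.

Every vacuum metric under consideration is analytic, so the same uniqueness statement shows that the constants determine the metric. Different constants give different metrics, since $E$, $L$ and $q$ are invariants. ∎

It remains to find the three constants. They enter $\mathcal N$ linearly, with coefficients

$$
\frac{X'}{X},\qquad -\Big(\Omega\frac{X'}{X}+3\Big),\qquad h . \tag{17}
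$$

We call the data *non-degenerate* if these three functions are linearly independent on $I$. This condition can be checked on the data themselves.

We say that a band lies on a *Keplerian branch* if the spacetime is asymptotically flat with mass $M>0$, and the family of stable orbits extends from the band out to infinity. This is Ryan's setting. In a Kerr black hole it covers all circular equatorial orbits outside the last stable one.

**Theorem 2 (Uniqueness and stability).**

*(i) Non-degenerate data belong to at most one vacuum metric near the orbits.*

*(ii) Let $D_0$ be non-degenerate vacuum data on $I$. There are $\epsilon,C>0$ such that any two vacuum spacetimes whose data $D,\tilde D$ are within $\epsilon$ of $D_0$ satisfy*

$$
\|\gamma-\tilde\gamma\|\le C\,\|D-\tilde D\| .
$$

*All norms are supremum norms on $I$, and the metrics are compared in the coordinates $(t,\phi,\Omega)$.*

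*(iii) Every band on a Keplerian branch of a vacuum spacetime has non-degenerate data, however narrow the band and whatever the multipole moments.*

*Proof.* An integration by parts removes the derivative of the data from (15):

$$
\int_{\Omega_0}^{\Omega}X\mathcal N\,dx=\big[zX\big]_{\Omega_0}^{\Omega}+\int_{\Omega_0}^{\Omega}(2z'+qh)X\,dx=F_0+E_0F_1+L_0F_2+q_0F_3 . \tag{18}
$$

Here $F_0$ is the middle expression evaluated with vanishing constants, and

$$
F_1=\big[X\big]_{\Omega_0}^{\Omega},\qquad
F_2=-\big[xX\big]_{\Omega_0}^{\Omega}-2\int_{\Omega_0}^{\Omega}X\,dx,\qquad
F_3=\int_{\Omega_0}^{\Omega}hX\,dx .
$$

The derivatives of $F_1,F_2,F_3$ are $X$ times the functions (17). For non-degenerate data, $F_1,F_2,F_3$ are therefore linearly independent, and there are $\Omega_1,\Omega_2,\Omega_3\in I$ for which the $3\times3$ matrix $F_j(\Omega_i)$ is invertible. Setting (18) to zero at these frequencies determines the constants. By Theorem 1, this proves (i).

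The $F_j$ are built from the data by smooth pointwise operations and integrations, so they are locally Lipschitz functions of the data in the supremum norm. The matrix stays uniformly invertible near $D_0$, so the constants are Lipschitz too. The same then holds for $z$, $z'$ and all the components of (7). This proves (ii).

Non-degeneracy does not depend on the overall scale, so for (iii) we normalize the metric at infinity. As $v=(M\Omega)^{1/3}\to0$, the orbits become Keplerian:

$$
z,\ q,\ \Omega_r/\Omega,\ \Omega_\theta/\Omega\to1,\qquad \rho\simeq M/v^2,\qquad L\simeq M/v,
$$

where $\simeq$ means that the ratio tends to one. Hence $\Omega h\to4/3$ and $\Omega^2X\simeq v^2$. Equations (4) and (6) give $\Omega z'\simeq-v^2$ and $\Omega q'\simeq-\frac23v^2$, which integrate to $1-z\simeq\frac32v^2$ and $1-q\simeq v^2$. The first of Eqs. (6) can be written as $X'/X+h=[3L+(z-q)h]/z$. Therefore

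$$
\Omega h\simeq\frac43,\qquad
\Omega\Big(\frac{X'}{X}+h\Big)\simeq\frac73v^2,\qquad
\Omega\Big(\Omega\frac{X'}{X}+3\Big)\simeq\frac{5v^3}{3M}. \tag{19}
$$

These three orders are different, so the functions (17) are linearly independent on the branch. They are analytic along it, so they are independent on every subinterval. ∎

Equation (18) also puts the null test in a form with no free parameters. For *any* four frequencies in a band of *any* vacuum spacetime with our symmetries,

$$
\det\big[F_j(\Omega_i)\big]_{i=1,\dots,4;\ j=0,\dots,3}=0 . \tag{20}
$$

As a check, consider Kerr with $M=1$ and Boyer-Lindquist radius $r$. Then $\Omega=(r^{3/2}+a)^{-1}$, and the standard orbital formulas give

$$
w=z\,r^{-3/2},\qquad
\Omega_r^2+2\Omega_\theta^2=\frac{3\Omega^2(r^2-2r+a^2)}{r^2},\qquad
z^3z''=\frac{r^2\Omega_r^2}{3\Omega^2}.
$$

Equations (16) and (5) return $\rho^2=r^2-2r+a^2$ and $ds/dr=r/\rho$, as they should. Moreover $q=1-1/r$, so $\rho_{ss}=\rho/r^3=\rho w^2/z^2$.

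## 4. Tests of the Kerr Hypothesis and of General Relativity

Theorem 2 makes the Kerr hypothesis a local statement. *If the observables of a vacuum spacetime agree with those of a Kerr black hole on one band, with $\Delta E$ known only up to a constant factor, then near those orbits the spacetime is isometric to a Kerr spacetime.* Nothing is assumed about the far field, or about matter away from the orbits.

In Ryan's theorem one precession frequency suffices. It is natural to ask whether $\Delta E$ is really needed here, and the answer is that it is.

**Proposition 1.** *Let $\Omega_r$ and $\Omega_\theta$ be any positive analytic functions near $\Omega_0$. Up to scale, the local vacuum metrics with these epicyclic frequencies form a three-parameter family. On any Kerr band there are vacuum metrics of Petrov type I, hence not Kerr, whose functions $\Omega_r(\Omega)$ and $\Omega_\theta(\Omega)$ are exactly those of Kerr.*

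*Proof.* The frequencies fix $w$, $u$ and $h$. By Theorem 1, the metrics correspond to the solutions with $z,X>0$ of

$$
z''=uX,\qquad q'=-\tfrac12hw^2X,\qquad zX'=-(3z'+qh)X .
$$

This analytic system has four free initial values $(z,L,q,X)$. Multiplying all of them by $\lambda$ amounts to $g\to\lambda^2g$, which leaves three parameters. For initial values close to those of Kerr, the solution exists on the whole band.

By the Gauss and Codazzi equations, $R_{yayb}=-{}^{(3)}\!R_{ab}$ and $R_{yabc}=0$ on $\Sigma$. The Weyl tensor, acting on self-dual bivectors, therefore has the eigenvalues of ${}^{(3)}\!R^a{}_b$ up to a common factor. For the metric (1),

$$
{}^{(3)}\!R_{ss}=-\frac{\rho_{ss}}\rho+2\det K=\frac{w^2}{z^2},\qquad
{}^{(3)}\!R_{sA}=0,\qquad
{}^{(3)}\!R^A{}_B=-\frac1\rho\,\partial_s(\rho K^A{}_B).
$$

By (9), ${}^{(3)}\!R(k,k)=-\Omega_\theta^2$. The vanishing of the trace then gives $z^2\,{}^{(3)}\!R(e,e)=-\Omega_\theta^2-w^2$.

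The remaining component is $b=z\,{}^{(3)}\!R(k,e)$. Let $\sigma=d\phi-\Omega\,dt$, so that $(dt,\sigma)$ is the basis dual to $(k,\partial_\phi)$. From (10),

$$
\sigma(\rho Kk)=zw,\qquad dt(\rho Kk)=wL,\qquad \sigma(\rho K\partial_\phi)=q-wL .
$$

Differentiating the first relation along the family, with $\sigma'=-dt$ and $k'=\partial_\phi$, gives $(zw)'=-s'b+q-2wL$. Thus

$$
b=\frac{2z}{\rho h}\,(zw'+Lw-q).
$$

The eigenvalues of $z^2\,{}^{(3)}\!R^a{}_b$ are

$$
w^2,\qquad -\tfrac12w^2\pm\sqrt{\left(\Omega_\theta^2+\tfrac12w^2\right)^2-b^2}.
$$

They are distinct except for at most four values of $b$. A small nonzero change in the initial value of $q$ alone therefore turns Kerr into a metric that is of type I at $\Omega_0$, and hence on a dense open set. ∎

Next we turn to the concern of Sopuerta (2012) about using many moments. It can be made precise with static "bumpy" black holes of the Weyl class (cf. Collins & Hughes 2004).

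**Proposition 2.** *Fix a band of a Schwarzschild black hole of mass $M$, and any real number $Q$. For all large $N$ there is an asymptotically flat static vacuum metric with mass $M$ and quadrupole moment $Q$ whose three observables differ from those of Schwarzschild by $O(e^{-cN})$ on the band, with $c>0$. It is obtained by adding at most $N+2$ multipoles to the Schwarzschild potential.*

*Proof.* We use the Weyl form

$$
g=-e^{2\psi}dt^2+e^{-2\psi}\left[e^{2\nu}(d\rho^2+d\zeta^2)+\rho^2d\phi^2\right],
$$

where $\psi$ is harmonic and even in $\zeta$. On the equator $\nu=-\int_\rho^\infty\rho\,\psi_\rho^2\,d\rho$, and for Schwarzschild $\rho\psi_\rho=M(\rho^2+M^2)^{-1/2}$.

Choose the unit of length so that the band lies inside $1<\rho<\rho_2$. Add to the equatorial potential

$$
f=\rho^{-3}\left(\tfrac12Q+\mu N\rho^{-2}\right)(1-\rho^{-2})^N .
$$

Even Legendre polynomials do not vanish at zero, so $f$ is the restriction of a sum of decaying harmonics with $\ell=2,4,\dots,2N+4$. The first of them is $-QP_2(\cos\theta)/r^3$, with $r^2=\rho^2+\zeta^2$. The mass is therefore $M$ and the quadrupole is $Q$.

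After an integration by parts, the change in $\nu(1)$ is given by

$$
-\delta\nu(1)=2M\int_1^\infty\frac{\rho f\,d\rho}{(\rho^2+M^2)^{3/2}}+\int_1^\infty\rho f_\rho^2\,d\rho .
$$

Substitute $x=N/\rho^2$, and use $(1-x/N)^{N-1}\le e^{-x/2}$ for $N\ge2$. The second integral is $O(N^{-3})$, and dominated convergence gives

$$
-N^2\delta\nu(1)\to M\int_0^\infty x\left(\tfrac12Q+\mu x\right)e^{-x}dx=M\left(\tfrac12Q+2\mu\right).
$$

For large $N$, the intermediate value theorem provides a $\mu$ with $|\mu+Q/4|<1$ and $\delta\nu(1)=0$. With this choice, $f$, $f_\rho$, $f_{\rho\rho}$ and $\delta\nu$ are all $O\big(N^3(1-\rho_2^{-2})^N\big)$ on $[1,\rho_2]$.

The orbital radius at given $\Omega$ is a simple root of $P_\rho=0$, so its change obeys the same bound. By (4), (9) and (13), the observables are smooth functions of $\Omega,\rho,\psi,\psi_\rho,\psi_{\rho\rho}$ and $\nu$. They obey the bound as well. ∎

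Thus no finite precision on a finite band constrains the quadrupole, unless the higher moments are restricted beforehand, as they are in the usual forecasts. The estimate of Theorem 2 needs no such restriction.

Finally, we consider an example outside GR, Dynamical Chern-Simons Modified Gravity (DCSMG). Its spinning black holes have a modified quadrupole (Yagi et al. 2012), but by itself this could be attributed to an exotic object within GR. The null test removes the ambiguity. In the conventions of Yunes & Pretorius (2009), the field equations are

$$
R_{ab}=\frac{\beta}{2\kappa}\nabla_a\vartheta\nabla_b\vartheta-\frac{\alpha}{\kappa}C_{ab},\qquad
C^{ab}=\nabla_c\vartheta\,\epsilon^{cde(a}\nabla_eR^{b)}{}_d+\nabla_c\nabla_d\vartheta\;{}^*\!R^{d(ab)c}.
$$

**Proposition 3.** *Consider a solution of DCSMG with the symmetries of Section 2 and mass $M>0$. Assume the usual asymptotic expansions, differentiable term by term, with $g_{ab}-\eta_{ab}=O(r^{-1})$ and $g_{ti}=O(r^{-2})$. Let the scalar field be stationary and axisymmetric, with $\vartheta=d\cos\theta/r^2+O(r^{-3})$ and $d\ne0$. Then no choice of constants makes $\mathcal N$ vanish on the Keplerian branch. The choice for which it decays fastest gives*

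$$
\Omega\,\mathcal N\simeq\frac{\beta d^2}{12\kappa M^4}\,v^8 . \tag{21}
$$

*If the metric is analytic, no vacuum spacetime with these symmetries reproduces its observables on any band of that branch.*

*Proof.* The curvature is $O(r^{-3})$, so $C_{ab}=O(r^{-7})$ and $R_{ab}=O(r^{-6})$. The first term of $C_{ab}$ is then $O(r^{-10})$. The second term of $C_{tt}$ contains only the magnetic part of the curvature, which is $O(r^{-4})$, so $C_{tt}=O(r^{-8})$. Now $k^a\nabla_a\vartheta=0$, the spatial part of $k$ is $O(v)$, and $r\simeq M/v^2$. Hence

$$
R(k,k)=O(\Omega^2v^9),\qquad
\mathcal G_{yy}\simeq\frac{\beta d^2}{4\kappa r^6}\simeq A\,\Omega^2v^6,\qquad
A=\frac{\beta d^2}{4\kappa M^4}.
$$

Let hats denote the true geometric quantities of the Lemma, and let unhatted symbols be those computed from the data by (13) and (14). By (4) and (5), the ratios $w/\hat w$, $h/\hat h$ and $X/\hat X$ are $1+O(v^9)$, and these estimates may be differentiated.

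Choose the constants so that $z=\hat z$ and $q-\hat q\to0$ as $\Omega\to0$. The second of Eqs. (6) gives $\Omega(q-\hat q)'\simeq\frac23Av^8$, so $q-\hat q\simeq\frac14Av^8$. The hatted quantities satisfy the first of Eqs. (6). Subtracting it from (15),

$$
\Omega\mathcal N=(q-\hat q)\,\Omega h+O(v^9)\simeq\tfrac13Av^8 .
$$

The estimates (19) still hold. Any other choice of constants therefore adds a term of order $1$, $v^2$ or $v^3$, which cannot cancel this one. The last assertion follows from analytic continuation along the branch and Theorem 1. ∎

For the black holes of Yunes & Pretorius (2009), $d=5\alpha a/(8\beta M)$ at leading order in the spin and in the coupling $\xi=\alpha^2/(\kappa\beta)$. The right-hand side of (21) is then $\frac{25}{768}\,\xi a^2M^{-6}v^8$. Here $\Delta E$ is the total orbital energy lost, which in DCSMG includes scalar radiation.

## 5. Conclusion

A nearly circular, nearly equatorial EMRI determines the vacuum geometry of the region it crosses, with no multipole expansion. The equatorial metric is given by Eqs. (7), (13) and (14), and it depends stably on non-degenerate data. The vacuum Einstein equations reduce to one identity among the observables. A non-Kerr object in vacuum GR with our symmetries passes this test. A failure points instead to matter at the orbits, modified gravity, a broken symmetry, or an unaccounted loss of energy.

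These results hold at leading order in the mass ratio. The extension of the metric away from the equatorial plane is unique, but we do not claim that it is stable. The spectrum $\Delta E$ requires amplitude information, which is measured less precisely than phases, and we have not estimated the accuracy that LISA could reach. That estimate, and the extension to generic orbits, remain open.
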